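\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[margin=1.04in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\opp}{opp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\rrest}{\mathbin{\vartriangleleft}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\adm}{\mathcal A}
\newcommand{\K}{\mathbf K}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Et}{\mathbf{HausEt}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\KO}{\mathsf{KO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
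\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Difference--restriction algebras with arbitrary operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial function, \'etale space, duality, compatible completion, addition law, maximal iterate}

\begin{abstract}
Borlido, Kudryavtseva, and McLean obtained an adjunction, a completion, and a duality for difference--restriction algebras with compatibility preserving operators, and proposed extending these to other operations. We show that every quasivariety of difference--restriction algebras with arbitrary additional operations has a greatest functorial completion by finite joins, which is the monad of an adjunction with structured Hausdorff \'etale spaces. This completion supplies all finite compatible joins if and only if the algebras embed in complete ones and the operations obey addition laws. We decide this condition for every signature formed from the fifteen operations on partial functions that those authors list. It holds, for example, for maximal iterate with composition and for opposite with range, but for neither maximal iterate nor opposite alone. It also fails for general monotone operations. For operations of finite degree, which include all operators and fourteen of the fifteen, the dual relations are finitary relations on points.
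\end{abstract}

\maketitle

\section{Introduction}

Many natural operations on partial functions are not additive. Enlarging a function shrinks its antidomain, can destroy its injectivity, and changes where its iteration halts. A general duality theory for algebras of partial functions has to accommodate such behaviour.

For Boolean algebras, the step beyond additivity was taken long ago. The relational representation of operators is due to J\'onsson and Tarski \cite{JT}. Henkin studied weaker forms of additivity \cite{Henkin}, Do\v sen gave a duality for an arbitrary unary operation using neighbourhood frames \cite{Dosen} (see also \cite{BBG}), and Gehrke and Harding developed canonical extensions for monotone operations on lattices \cite{GH}. For partial functions, most dualities and topological representations concern a fixed signature; examples are \cite{Lawson,BCV,McLean,BJK}.

The general framework is that of \emph{difference--restriction algebras}, which Borlido and McLean axiomatised in \cite{BM1} and supplied with a discrete duality in \cite{BM2}. Borlido, Kudryavtseva, and McLean \cite{BKM} constructed an adjunction $F\dashv G$ between these algebras and Hausdorff \'etale spaces, whose monad adjoins all finite compatible joins. They extended the adjunction, the completion, and the resulting duality to additional operations that are normal, additive, and compatibility preserving \cite[Theorem~5.7, Corollaries~5.16 and~5.17]{BKM}. To our knowledge this is the most general result of its kind. In \cite[Section~5]{BKM} they list six concrete operations that meet these hypotheses and nine that do not. They propose extending the theory towards the latter, especially towards operations that preserve or reverse the order in each coordinate.

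We determine how far such an extension can go. First, we give a duality that assumes nothing about the operations and does not require the algebras to be complete (Theorem~\ref{t:duality}). From it we obtain, for every quasivariety, an adjunction whose monad is the greatest functorial completion by finite joins (Theorem~\ref{t:greatest}). Our central result, Theorem~\ref{t:criterion}, says exactly when the theorem of \cite{BKM} holds in its original form, with \emph{all} finite compatible joins adjoined. The algebras must embed in complete ones, and the value of each operation on a sum must be a sum of terms in the summands.

This criterion fails for general monotone operations (Proposition~\ref{p:monotone}). It holds for an explicitly axiomatised class of monotone operations that contains those of \cite{BKM} (Theorem~\ref{t:signed}). For operators that need not preserve compatibility, we compute the greatest completion (Theorem~\ref{t:operators}). Finally, we decide the criterion for all $2^{15}$ signatures formed from the listed operations (Theorem~\ref{t:concrete}). The four monotone operations on the list that are not operators reduce to operators by term equivalence, and override is treated in \cite[Corollary~4.21]{BKM}. The substantial cases are opposite, maximal iterate, and converse.

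Several ingredients have antecedents. We take the operator-free results of \cite{BKM} as given. Families of admissible sets are familiar from general frames and from dualities for Tarski algebras \cite{CC}. For unrestricted operations our dual relations involve compact sets and, like Do\v sen's neighbourhoods, are close to a recoding of the operation. They become finitary relations on points for operations of \emph{finite degree}. That notion is related to Henkin's weak additivity, and its connection with $\exists\forall$ definitions parallels the theory of bounded cruxes in \cite{SAC}. The addition law for maximal iterate adapts the denesting identity of regular algebra \cite{Conway}.

\subsubsection*{Structure of paper}
Section~\ref{s:prelim} fixes notation and states what we use from \cite{BKM}. Section~\ref{s:duality} proves the duality. Section~\ref{s:completion} treats completions and proves the adjunction theorem and the criterion. Sections~\ref{s:monotone} and~\ref{s:concrete} apply these to monotone operations and to concrete operations, respectively.

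\section{Algebras of functions}\label{s:prelim}

We regard partial functions as sets of pairs.

\begin{definition}
For partial functions $f$ and $g$, let $f-g$ be their set difference, and let $f\rest g=\{(x,y)\in g\mid x\in\dom f\}$. A \defn{difference--restriction algebra} is a $\{-,\rest\}$-algebra isomorphic to a nonempty set of partial functions closed under these operations. Such an isomorphism is a \defn{representation}.
\end{definition}

These algebras form a variety \cite{BM1}. The term $a\cdot b=a-(a-b)$ represents intersection, and the associated order has a least element $0$. We write $+$ and $\sum$ for joins, and $\prod$ for meets. Elements $a,b$ are \defn{compatible} if $a\rest b=b\rest a$, and \defn{orthogonal} if $a\rest b=0$, that is, if their domains are disjoint. An algebra is \defn{complete} if every finite pairwise compatible subset has a join. This is called `finitarily compatibly complete' in \cite{BKM}. A subset is \defn{dense} if every element of the algebra is the join of finitely many of its members.

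If $a_1,\dots,a_k\le u$, then their join exists and
\begin{equation}\label{e:join}
a_1+\dots+a_k=u-(u-a_1-\dots-a_k).
\end{equation}
Consequently, existing finite joins are unions in every representation and are preserved by all homomorphisms. In particular, homomorphisms that agree on a dense subset are equal. A finite join of members of a subalgebra can always be rewritten as a join of pairwise orthogonal members of that subalgebra.

We shall write identities between nonempty finite unions and intersections of elements, to be read in a representation. By distributivity, such an identity amounts to finitely many equations $c_1\cdot\ldots\cdot c_r-e_1-\dots-e_s=0$ with $r\ge1$. Its truth is therefore independent of the representation.

\begin{definition}
A \defn{Hausdorff \'etale space} is a surjective local homeomorphism $\pi\colon X\to X_0$ between Hausdorff spaces.\footnote{In \cite{BKM} the Hausdorff property of $X_0$ is used, but is stated to follow from that of $X$. It has to be assumed, as two copies of $\mathbb R$ over the line with two origins show. The spaces $F(\cA)$ below have it: if $a\in\mu$, $b\in\nu$, and $a\rest b\notin\nu$, then $a$ and $b-(a\rest b)$ give neighbourhoods of $\mu$ and $\nu$ with disjoint images.} It is \defn{generalised Stone} if $X$ has a basis of compact open sets. A morphism from $\pi$ to $\rho\colon Y\to Y_0$ is a partial function $\varphi$ from $X$ to $Y$ such that
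\begin{itemize}
\item inverse images of open sets are open, and those of compact sets are compact;
\item each nonempty intersection of $\dom\varphi$ with a fibre of $\pi$ is mapped bijectively onto a fibre of $\rho$.
\end{itemize}
The resulting category is $\Et$.
\end{definition}

A \defn{section} is a subset of $X$ on which $\pi$ is injective. The compact open sections form a complete difference--restriction algebra $G(\pi)=\KO(\pi)$, under set difference and $U\rest V=\pi^{-1}(\pi U)\cap V$. The functor $G$ acts on morphisms by inverse image. In the other direction, $F(\cA)$ is the space of maximal filters of $\cA$, with basis the sets $\widehat a=\{\mu\mid a\in\mu\}$. Two filters $\mu,\nu$ share a fibre when $a\rest b\in\nu$ for all $a\in\mu$ and $b\in\nu$. We put $C=GF$.

\begin{theorem}[{\cite[Theorems~3.21 and~4.14, Lemma~4.10, Proposition~4.18]{BKM}}]\label{t:base}\leavevmode
\begin{enumerate}[(a)]
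\item There is an adjunction $F\dashv G$ between difference--restriction algebras and $\Et^{\mathrm{op}}$. It matches a morphism $\varphi\colon\pi\to F(\cA)$ with the homomorphism $a\mapsto\varphi^{-1}(\widehat a)$.
\item The unit $a\mapsto\widehat a$ embeds $\cA$ densely in $C\cA$. It extends to an embedding into $C\cA$ of any difference--restriction algebra that has $\cA$ as a dense subalgebra.
\item Each $F(\cA)$ is generalised Stone, and $F$ and $G$ restrict to a duality between complete algebras and generalised Stone \'etale spaces.
\end{enumerate}
\end{theorem}

We identify $a$ with $\widehat a$. By \eqref{e:join}, $\cA$ is then downward closed in $C\cA$. If $\cA$ is a dense subalgebra of $\cB$, the induced map $C\cA\to C\cB$ is an isomorphism, with inverse supplied by (b). In this situation we identify $C\cB$ with $C\cA$ and $F(\cB)$ with $F(\cA)$. Then $\cB$ is complete exactly when $\cB=C\cA$.

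\section{Duality for algebras with arbitrary operations}\label{s:duality}

Fix a functional signature $\sigma$. A \defn{$\sigma$-algebra} is a difference--restriction algebra with an arbitrary interpretation of the symbols of $\sigma$. We begin with a measure of how much of its input an operation has to inspect.

\begin{definition}
Let $\Omega$ be an $n$-ary operation on $\cA$, and let $d\ge1$ be an integer. We say that $\Omega$ has \defn{degree at most $d$} if, whenever $a_1,\dots,a_k\in\cA^n$ are pairwise orthogonal and have an upper bound,
\begin{equation}\label{e:degree}
\bigcup_{|I|\le d}\ \bigcap_{J\supseteq I}\Omega(a_J)=\bigcap_{|I|\le d}\ \bigcup_{J\supseteq I}\Omega(a_J).
\end{equation}
Here $I,J\subseteq\{1,\dots,k\}$ and $a_J=\sum_{j\in J}a_j$. Every operation has degree at most $\infty$.

Given $d\colon\sigma\to\{1,2,\dots,\infty\}$, we write $\Alg(\sigma,d)$ for the category of $\sigma$-algebras in which each $\Omega$ has degree at most $d(\Omega)$, with all homomorphisms.
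\end{definition}

This class is a quasivariety, and it contains all $\sigma$-algebras when $d$ is constantly $\infty$. When one operation is under discussion, we write $d$ for $d(\Omega)$.

Equation \eqref{e:degree} says that for each point $x$ there is a set $I$ of size at most $d$ such that the truth of $x\in\Omega(a_J)$ is the same for all $J\supseteq I$. The existence of these sets implies
\begin{equation}\label{e:interpolation}
\Omega(a_1+\dots+a_k)=\bigcup_{|I|\le d}\ \bigcap_{|J|\le d}\Omega(a_{I\cup J}).
\end{equation}
Indeed, use the set attached to $x$ as $I$ when $x$ belongs to the left-hand side, and as $J$ when it does not.

\subsection{Dual relations}
An \defn{admissible family} on a Hausdorff \'etale space $\pi\colon X\to X_0$ is a nonempty, downward closed, dense subset $\adm$ of $\KO(\pi)$. It is automatically a subalgebra. We identify $n$-tuples of subsets of $X$ with subsets of $X^{[n]}=X\times\{1,\dots,n\}$, and call the members of $\adm^n$ \defn{admissible}. Partial functions on $X$ act on $X^{[n]}$ in the first coordinate. A subset of $X^{[n]}$ is \defn{small} if it is compact and, when $d$ is finite, has at most $d$ points. The letters $P,Q$, with or without primes, denote small sets.

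Let $\Omega$ be an $n$-ary operation on $\adm$. Put $\Omega^1(U)=\Omega(U)$ and $\Omega^0(U)=X\setminus\Omega(U)$. For $\eps\in\{0,1\}$, define
\begin{equation}\label{e:relation}
\begin{split}
R^\eps_\Omega(P,Q,x)\iff{}&\text{there is an admissible $V\supseteq P\cup Q$ such that}\\
&\text{$x\in\Omega^\eps(W)$ for all admissible $W$ with $P\subseteq W\subseteq V$.}
\end{split}
\end{equation}
Conversely, for any relation $R$ between pairs of small sets and points, put
\[
\langle R\rangle(U)=\{x\in X\mid \exists P\subseteq U\ \forall Q\subseteq U\colon R(P,Q,x)\}.
\]
When $d$ is finite, $R$ amounts to finitely many relations on $X$ of arity at most $2d+1$.

A \defn{support} of $(U,x)\in\adm^n\times X$ is a small set $P\subseteq U$ such that $x\in\Omega(W)\iff x\in\Omega(U)$ for all admissible $W$ with $P\subseteq W\subseteq U$.

\begin{lemma}\label{l:support}
The following are equivalent.
\begin{enumerate}[(a)]
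\item $\Omega$ has degree at most $d$.
\item Every pair $(U,x)$ has a support.
\item $\Omega^\eps=\langle R^\eps_\Omega\rangle$ for $\eps=0,1$.
\item There are relations $R^0,R^1$ with $\Omega^\eps=\langle R^\eps\rangle$ for $\eps=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). If $d=\infty$ or $U=\emptyset$, then $U$ is a support. Otherwise, consider a finite partition $\mathcal P$ of $U$ into nonempty compact open sets. Let $Z_{\mathcal P}$ consist of those $p\in U^d$ such that $x\in\Omega(W)\iff x\in\Omega(U)$ for every union of blocks $W$ containing the entries of $p$. This set is closed, is nonempty by (a), and shrinks when $\mathcal P$ is refined. By compactness, some $p$ lies in every $Z_{\mathcal P}$. Every admissible $W\subseteq U$ is a union of blocks of some partition, so the entries of $p$ form a support. Conversely, (b) gives \eqref{e:degree}: let $I$ index those $a_i$ that meet a support of $(\sum a_i,x)$.

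Assume (b). If $x\in\Omega^\eps(U)$ and $P$ is a support of $(U,x)$, then $V=U$ witnesses $R^\eps_\Omega(P,Q,x)$ for all $Q\subseteq U$. Conversely, let $P$ witness $x\in\langle R^\eps_\Omega\rangle(U)$. Take $Q$ to be a support of $(U,x)$, and take $V$ as in \eqref{e:relation}. The set $W=U\cap V$ satisfies $P\subseteq W\subseteq V$, so $x\in\Omega^\eps(W)$. It also satisfies $Q\subseteq W\subseteq U$, so $x\in\Omega^\eps(U)$. This proves (c).

Clearly (c) implies (d). Under (d), choose $\eps$ with $x\in\Omega^\eps(U)$. Any witness $P$ for $x\in\langle R^\eps\rangle(U)$ is then a support.
\end{proof}

\subsection{The category of spaces}
\begin{definition}
The category $\Et(\sigma,d)$ is defined as follows.

\noindent\underline{Objects}: An object is a Hausdorff \'etale space with an admissible family $\adm$ and, for each $n$-ary $\Omega\in\sigma$, a pair of relations $R^0,R^1$ that is
\begin{itemize}
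\item \defn{spectral}: for all $U\in\adm^n$, the set $\Omega_X(U)\coloneqq\langle R^1\rangle(U)$ belongs to $\adm$ and has complement $\langle R^0\rangle(U)$;
\item \defn{tight}: $R^\eps=R^\eps_{\Omega_X}$ for $\eps=0,1$.
\end{itemize}
We denote the object by its total space $X$. It is \defn{plain} if $\adm=\KO(\pi)$.

\noindent\underline{Morphisms}: A morphism $X\to Y$ is a morphism $\varphi$ of $\Et$ under which admissible sets have admissible inverse images, and which satisfies the following \defn{transfer conditions} for each $\Omega$ and $\eps$. Suppose that $P\subseteq\dom\varphi$, that $\varphi P\cup Q'$ lies in an admissible set, and that $R^\eps_X(P,Q,x)$ holds for all $Q\subseteq\varphi^{-1}(\varphi P\cup Q')$. Then
\begin{itemize}
\item if $\eps=1$, then $\varphi(x)$ is defined;
\item if $\varphi(x)$ is defined, then $R^\eps_Y(\varphi P,Q',\varphi(x))$.
\end{itemize}
\end{definition}

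Identities satisfy the transfer conditions. For a composite $\psi\varphi$ and data $P,Q'',x$, apply the conditions for $\varphi$ to every $Q'\subseteq\psi^{-1}(\psi\varphi P\cup Q'')$, and then apply those for $\psi$. Thus we have a category.

\begin{lemma}\label{l:morphisms}
Let $X,Y$ be objects of $\Et(\sigma,d)$. Let $\varphi\colon X\to Y$ be a morphism of $\Et$ under which admissible sets have admissible inverse images. The transfer conditions for $\Omega$ imply
\begin{equation}\label{e:hom}
\varphi^{-1}\Omega_Y(U)=\Omega_X(\varphi^{-1}U)\quad\text{for all admissible }U.
\end{equation}
The converse holds if $Y$ is generalised Stone.
\end{lemma}

\begin{proof}
Let $P$ witness $x\in\Omega^\eps_X(\varphi^{-1}U)$. The transfer conditions apply to every $Q'\subseteq U$. They show that $\varphi(x)$ is defined if $\eps=1$, and that $\varphi(x)\in\Omega^\eps_Y(U)$ whenever it is defined. The two values of $\eps$ give the two inclusions of \eqref{e:hom}.

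For the converse, take $P,Q',x$ as in the transfer conditions, and put $L=\varphi P\cup Q'$ and $K=\varphi^{-1}L$. Both sets are compact. We first find an open $O\supseteq K$ such that $R^\eps_X(P,Q,x)$ holds for all $Q\subseteq O$. If $d=\infty$, use the set $V$ witnessing $R^\eps_X(P,K,x)$ in \eqref{e:relation}. If $d$ is finite, tightness shows that
\[
\{(q_1,\dots,q_d)\mid R^\eps_X(P,\{q_1,\dots,q_d\},x)\}
\]
is open. It contains $K^d$, so by the tube lemma it contains $O^d$ for some open $O\supseteq K$. The case $Q=\emptyset$ is part of the hypothesis.

The admissible sets containing $L$ form a nonempty, downward directed family. Since $Y$ is generalised Stone, their intersection is $L$. Their inverse images are compact and have intersection $K$, so one of them, say $\varphi^{-1}V$, lies in $O$. For admissible $W$ with $\varphi P\subseteq W\subseteq V$, we have $P\subseteq\varphi^{-1}W\subseteq O$, and hence $x\in\Omega^\eps_X(\varphi^{-1}W)$. By \eqref{e:hom}, $\varphi(x)$ is defined if $\eps=1$, and it lies in $\Omega^\eps_Y(W)$ whenever it is defined. In that case $V$ witnesses $R^\eps_Y(\varphi P,Q',\varphi(x))$.
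\end{proof}

Let $G_\sigma(X)$ be the algebra of admissible sets with the operations $\Omega_X$. By the two lemmas, inverse image makes $G_\sigma$ a functor from $\Et(\sigma,d)^{\mathrm{op}}$ to $\Alg(\sigma,d)$. Let $F_\sigma(\cA)$ be $F(\cA)$ with admissible family $\cA$ and the relations $R^\eps_\Omega$.

\begin{theorem}\label{t:duality}
For all $\sigma$ and $d$, there is an adjunction $F_\sigma\dashv G_\sigma$ between $\Alg(\sigma,d)$ and $\Et(\sigma,d)^{\mathrm{op}}$. It restricts to a duality between the whole of $\Alg(\sigma,d)$ and the generalised Stone objects. The algebra $G_\sigma(X)$ is complete if and only if $X$ is plain.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:support}, $F_\sigma(\cA)$ is an object and $G_\sigma F_\sigma(\cA)=\cA$. By Lemma~\ref{l:morphisms}, the bijection of Theorem~\ref{t:base}(a) restricts to one between morphisms $X\to F_\sigma(\cA)$ and homomorphisms $\cA\to G_\sigma(X)$. This gives the adjunction, with invertible unit.

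Let $X$ be generalised Stone, with admissible family $\adm$, and let $\lambda\colon X\to F_\sigma G_\sigma(X)$ correspond to the identity of $\adm$. The homomorphism $G\lambda\colon C\adm\to\KO(\pi)$ fixes $\adm$, which is dense in both algebras. It is therefore inverse to the embedding supplied by Theorem~\ref{t:base}(b). By Theorem~\ref{t:base}(c), $\lambda$ is invertible in $\Et$. Its inverse induces an isomorphism between the $\sigma$-algebras of admissible sets, so is a morphism by Lemma~\ref{l:morphisms}. This proves the duality. The last assertion holds because $\adm$ is a dense subalgebra of the complete algebra $\KO(\pi)$.
\end{proof}

\begin{remark}
An $n$-ary operator with $n\ge1$ has degree at most $n$ (Lemma~\ref{l:signed}). The relation used in \cite{BKM} holds of $x_1,\dots,x_n,x$ exactly when $R^1_\Omega(\{(x_1,1),\dots,(x_n,n)\},\emptyset,x)$. Between plain generalised Stone objects, the transfer conditions are then equivalent to the reverse forth and back conditions of \cite{BKM}, since both express \eqref{e:hom}.
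\end{remark}

\section{Finitary completion and adjunction}\label{s:completion}

Let $\K$ be a full subcategory of $\Alg(\sigma,d)$ that is closed under isomorphisms. We now ask which joins can be adjoined to its members functorially.

\begin{definition}
A \defn{completion functor} on $\K$ assigns to each $\cA\in\K$ an algebra $T\cA\in\K$ having $\cA$ as a dense subalgebra, in such a way that every homomorphism $\cA\to\cB$ in $\K$ extends to a homomorphism $T\cA\to T\cB$. An algebra is \defn{$T$-complete} if $T\cA=\cA$. The functor is \defn{idempotent} if every $T\cA$ is $T$-complete, and \defn{total} if every $T\cA$ is complete.
\end{definition}

We always regard $T\cA$ as a subset of $C\cA$. The extension of $h$ is necessarily a restriction of $Ch$, so $T$ is indeed a functor. We write $S\le T$ if $S\cA$ is a $\sigma$-subalgebra of $T\cA$ for every $\cA$.\footnote{We use the usual convention of a fixed universe in order to quantify over functors on $\K$.}

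\begin{theorem}\label{t:greatest}\leavevmode
\begin{enumerate}[(a)]
\item If $\K$ is closed under directed unions, and in particular if it is a quasivariety, then it has a greatest completion functor. A greatest completion functor is idempotent.
\item Let $T$ be an idempotent completion functor on $\K$. Let $\mathbf S$ be the full subcategory of $\Et(\sigma,d)$ on those $X$ for which $G_\sigma(X)$ is a $T$-complete member of $\K$. Then $F_\sigma T\dashv G_\sigma$ is an adjunction between $\K$ and $\mathbf S^{\mathrm{op}}$ with monad $T$, and the \'etale space underlying $F_\sigma T(\cA)$ is $F(\cA)$. It restricts to a duality between the $T$-complete algebras and the generalised Stone objects of $\mathbf S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity is a completion functor, and so is the composite $ST$ of two completion functors. Clearly $T\le ST$. Applying $S$ to the inclusion $\cA\to T\cA$ gives a homomorphism $S\cA\to ST\cA$ that fixes $\cA$. By density it is an inclusion of subsets of $C\cA$, so also $S\le ST$.

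For fixed $\cA$, the algebras $T\cA$ therefore form a directed family. Its union $T^*\cA$ belongs to $\K$. For $h\colon\cA\to\cB$, the map $Ch$ takes each $T\cA$ homomorphically into $T\cB$, and so takes $T^*\cA$ homomorphically into $T^*\cB$. Thus $T^*$ is the greatest completion functor. It is idempotent because $T^*T^*\le T^*$.

For (b), a homomorphism from $\cA$ to a $T$-complete algebra extends uniquely to $T\cA$. Hence $T$ is a reflection onto the $T$-complete algebras. Compose this reflection with the restriction to those algebras of the adjunction in Theorem~\ref{t:duality}. Finally, $F(T\cA)=F(\cA)$ by density.
\end{proof}

For operations of finite degree, one completion is always available. Let $L\cA$ consist of the compact open sets $U\subseteq F(\cA)$ such that every finite subset of $U$ lies in a member of $\cA$.

\begin{theorem}\label{t:local}
If $d$ takes only finite values, then the operations of each $\cA\in\Alg(\sigma,d)$ extend to $L\cA$ so as to make $L$ an idempotent completion functor on $\Alg(\sigma,d)$.
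\end{theorem}

\begin{proof}
Two-point subsets show that the members of $L\cA$ are sections. They form an admissible family containing $\cA$, and clearly $LL\cA=L\cA$.

Fix $\Omega$, a set $U\in(L\cA)^n$, and a point $x$. Let $\mathcal W=\{W\in\cA^n\mid W\subseteq U\}$. Every finite subset of $U$ lies in a member of $\mathcal W$. Write $\chi(W)$ for the truth value of $x\in\Omega(W)$. We claim that, for some small $P\subseteq U$, the function $\chi$ is constant on the members of $\mathcal W$ containing $P$.

We may assume $U\ne\emptyset$. For finite $\mathcal V\subseteq\mathcal W$, let $Z_{\mathcal V}$ be the closed set of those $p\in U^d$ such that $\chi$ is constant on the members of $\mathcal V$ containing the entries of $p$. Choose $V\in\mathcal W$ containing a support of $(W,x)$ for each $W\in\mathcal V$, and let $P$ be a support of $(V,x)$. If $P\subseteq W\in\mathcal V$, then
\[
\chi(W)=\chi(W\cap V)=\chi(V).
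\]
So $Z_{\mathcal V}$ is nonempty, and compactness proves the claim.

Put $x\in\overline\Omega(U)$ when the constant value is `true'. This does not depend on $P$, since any two choices lie in a common member of $\mathcal W$. Also $\overline\Omega$ extends $\Omega$. The set $P$ serves, with the same value, for every compact open $U'$ with $P\subseteq U'\subseteq U$. Hence it is a support for $\overline\Omega$.

By compactness, finitely many sets $W^{2d}$ with $W\in\mathcal W$ cover $U^{2d}$. These $W$ generate a partition $U_1,\dots,U_k$ of $U$ in which every union of at most $2d$ blocks belongs to $\cA^n$. For any such partition, the argument for \eqref{e:interpolation} gives
\begin{equation}\label{e:local}
\overline\Omega(U)=\bigcup_{|I|\le d}\ \bigcap_{|J|\le d}\Omega(U_{I\cup J}).
\end{equation}
Thus $\overline\Omega(U)$ is compact and open. Given finitely many of its points, choose $W\in\mathcal W$ containing their supports; then $\Omega(W)$ contains them all. Therefore $\overline\Omega(U)\in L\cA$, and $\overline\Omega$ has degree at most $d$ by Lemma~\ref{l:support}.

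Finally, let $h\colon\cA\to\cB$ be a homomorphism. The map $Ch$ is inverse image under $Fh$, so it takes $L\cA$ into $L\cB$. It takes the partition above to a partition of the same kind, possibly with empty blocks. By \eqref{e:local}, it preserves $\overline\Omega$.
\end{proof}

The admissible family of $F_\sigma L(\cA)$ is determined by the relations `$x_1,\dots,x_m$ lie in a common admissible set'. So all algebras with operations of finite degree take part in an adjunction in which the dual of an algebra is described by finitary relations on its \'etale space.

We turn to the question of when no admissible family is needed at all.

\begin{definition}
The adjunction $F\dashv G$ \defn{extends to $\K$} if there are a category $\mathbf S$, a functor $\mathbf S\to\Et$, and an adjunction $F'\dashv G'$ between $\K$ and $\mathbf S^{\mathrm{op}}$ with the following properties. After the additional structure is forgotten, $F'$ and $G'$ act as $F$ and $G$, and the unit is $a\mapsto\widehat a$.
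\end{definition}

The category $\mathbf S$ is arbitrary, so a failure to extend cannot be repaired by choosing a different kind of dual structure.

\begin{definition}
A \defn{$k$-fold addition law} for an $n$-ary $\Omega$ in $\K$ is a finite list $t_1,\dots,t_m$ of $(\{-,\rest\}\cup\sigma)$-terms in $nk$ variables such that
\[
\Omega(a_1+\dots+a_k)=t_1(a_1,\dots,a_k)+\dots+t_m(a_1,\dots,a_k)
\]
whenever $\cB\in\K$ is complete and $a_1,\dots,a_k\in\cB^n$ are pairwise orthogonal.
\end{definition}

\begin{theorem}\label{t:criterion}
Let $\K$ be closed under subalgebras and products. The following are equivalent.
\begin{enumerate}[(a)]
\item The adjunction $F\dashv G$ extends to $\K$.
\item There is a total completion functor on $\K$.
\item Every member of $\K$ embeds in a complete member of $\K$, and every $\Omega\in\sigma$ has a $k$-fold addition law for every $k\ge1$.
\end{enumerate}
In (c), if $d(\Omega)$ is finite, then the single law with $k=2d(\Omega)$ suffices for $\Omega$.

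When these conditions hold, one may take $\mathbf S$ to consist of the plain objects $X$ of $\Et(\sigma,d)$ with $G_\sigma(X)\in\K$. The monad then gives the unique complete dense extension in $\K$ of each algebra. The adjunction restricts to a duality between the complete members of $\K$ and the generalised Stone objects of $\mathbf S$.
\end{theorem}

\begin{proof}
If (a) holds, then $G'F'$ is a total completion functor. Conversely, a total completion functor $T$ is idempotent, and its $T$-complete algebras are the complete ones. Theorems~\ref{t:duality} and~\ref{t:greatest}(b) then give (a), the description of $\mathbf S$, and the duality. If $\cB\in\K$ is any complete dense extension of $\cA$, the inclusion extends to a homomorphism $T\cA\to T\cB=\cB$. Its underlying map is the identity of $C\cA$, which proves uniqueness.

Assume (b). Each $\cA$ embeds in $T\cA$. Constants trivially have addition laws, so let $\Omega$ have arity $n\ge1$. Since $\K$ is closed under subalgebras and products, it contains an algebra $\cA$ freely generated by the entries of $n$-tuples $a_1,\dots,a_k$, subject to $a_i\rest a_j=0$ for $i\ne j$. By density, in $T\cA$ we have
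\[
\Omega(a_1+\dots+a_k)=\sum_{\ell=1}^m t_\ell(a_1,\dots,a_k)
\]
for some terms $t_\ell$. Let $\cB\in\K$ be complete, and let $b_1,\dots,b_k\in\cB^n$ be pairwise orthogonal. The homomorphism with $a_i\mapsto b_i$ extends to $T\cA\to T\cB=\cB$. It preserves joins, so it carries this equation to the required one. Thus (c) holds.

Assume (c), and embed $\cA$ in a complete $\cB\in\K$. Let $T\cA$ consist of the joins in $\cB$ of finite pairwise compatible subsets of $\cA$. It is closed under compatible joins. It is closed under $-$ and $\rest$ because
\begin{equation}\label{e:basic}
\sum_i a_i-\sum_{j=1}^r b_j=\sum_i(a_i-b_1-\dots-b_r),\qquad
\Bigl(\sum_i a_i\Bigr)\rest\Bigl(\sum_j b_j\Bigr)=\sum_{i,j}a_i\rest b_j.
\end{equation}
Every $n$-tuple from $T\cA$ is an orthogonal sum of $n$-tuples from $\cA$, so the addition laws show that $T\cA$ is closed under each $\Omega$. Hence $T\cA$ is a complete member of $\K$ with reduct $C\cA$. For a homomorphism $h\colon\cA\to\cA'$ in $\K$ and pairwise orthogonal $a_i\in\cA^n$, we have
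\[
Ch\Bigl(\Omega\Bigl(\sum_i a_i\Bigr)\Bigr)=\sum_\ell t_\ell(ha_1,\dots,ha_k)=\Omega\Bigl(\sum_i ha_i\Bigr).
\]
So $Ch\colon T\cA\to T\cA'$ is a homomorphism, and (b) holds.

Finally, suppose that $\Omega$ has a $2d$-fold law. After padding with zeros, it expresses each $\Omega(a_{I\cup J})$ in \eqref{e:interpolation} as a finite union of terms. Distributing intersections over unions gives a $k$-fold law.
\end{proof}

\section{Monotone operations}\label{s:monotone}

Monotonicity alone does not suffice for the adjunction to extend.

\begin{proposition}\label{p:monotone}
Let $n\ge1$, and specify for each of $n$ coordinates whether it is to preserve or reverse the order. The adjunction $F\dashv G$ does not extend to the class of all difference--restriction algebras with an operation of this type.
\end{proposition}

\begin{proof}
Consider the powerset of $\{0,1\}$, with $\rest$ interpreted as intersection. If the first coordinate is to preserve the order, let $\Omega$ be constantly $\emptyset$. Let $\Omega'$ agree with $\Omega$, except that it has value $\{0\}$ when its first argument is $\{0,1\}$. If the first coordinate is to reverse the order, exchange the two values. Both operations have the specified type, and they give the same subalgebra on $\{\emptyset,\{0\},\{1\}\}$. A two-fold addition law would force $\Omega=\Omega'$, so Theorem~\ref{t:criterion}(c) fails.
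\end{proof}

Completions can even fail to exist.

\begin{example}
Let $X$ be the disjoint union of the Cantor space $K$ and the discrete space of positive integers, with $\pi$ the identity. Let $\cA$ consist of the compact open sets that do not contain $K$. With $\mu$ the uniform probability measure on $K$, put
\[
\Omega(U)=\{m\ge1\mid \mu(U\cap K)\ge1-2^{-m}\}.
\]
This set is finite, since proper clopen subsets of $K$ have measure less than $1$. The operation preserves $0$, order, and compatibility. An order-preserving extension to $C\cA=\KO(\pi)$ would send $K$ to a compact set containing every positive integer, which is impossible.
\end{example}

There is nevertheless a natural class of monotone operations for which the whole theorem survives.

\begin{definition}
Designate each coordinate of $\Omega$ as positive or negative. Then $\Omega$ is a \defn{signed operator} if, whenever $b+c$ exists,
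\[
\Omega(\dots,b+c,\dots)=
\begin{cases}
\Omega(\dots,b,\dots)+\Omega(\dots,c,\dots)&\text{in a positive coordinate,}\\
\Omega(\dots,b,\dots)\cdot\Omega(\dots,c,\dots)&\text{in a negative coordinate.}
\end{cases}
\]
It is an \defn{operator} if all coordinates are positive and it is normal, that is, has value $0$ whenever an argument is $0$.
\end{definition}

A signed operator preserves the order in its positive coordinates and reverses it in its negative ones.

\begin{lemma}\label{l:signed}
An $n$-ary signed operator has degree at most $\max(n,1)$.
\end{lemma}

\begin{proof}
Let $a=a_1+\dots+a_k$ in $\cA^n$. If $x\in\Omega(a)$, we can replace the positive entries of $a$, one at a time, by corresponding entries of suitable $a_i$, keeping $x$ in the value. Let $I$ be the set of indices used. Monotonicity gives $x\in\Omega(a_J)$ for all $J\supseteq I$. If $x\notin\Omega(a)$, do the same with the negative entries, keeping $x$ outside the value.
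\end{proof}

Write $\Omega(a\mid b)$, where $a$ lists the positive arguments and $b$ the negative ones. Consider the following conditions.
\begin{enumerate}[label=(S.\arabic*)]
\item\label{S1} If $a,a'$ are compatible in every coordinate, then $\Omega(a\mid0)$ and $\Omega(a'\mid0)$ are compatible.
\item\label{S2} Choose a nonempty finite pairwise compatible set in each coordinate. Let $M$ and $N$ be the Cartesian products of the sets in the positive and the negative coordinates, respectively. Then
\[
\bigcup_{a\in M}\bigcap_{b\in N}\Omega(a\mid b)=\bigcap_{b\in N}\bigcup_{a\in M}\Omega(a\mid b).
\]
\end{enumerate}

\begin{theorem}\label{t:signed}
Fix the signs of all symbols in $\sigma$. An algebra with signed operators embeds in a complete algebra with signed operators if and only if its operations satisfy \ref{S1} and \ref{S2}. The adjunction $F\dashv G$ extends to the class of these algebras, with finitary dual relations.
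\end{theorem}

\begin{proof}
In a complete algebra, both elements in \ref{S1} lie below $\Omega(a+a'\mid0)$, and both sides of \ref{S2} equal $\Omega(\sum M\mid\sum N)$. The conditions pass to subalgebras, so they are necessary.

Conversely, given tuples $U,V$ from $C\cA$, write each entry as the join of a nonempty finite subset of $\cA$. Define $\overline\Omega(U\mid V)$ to be the common value in \ref{S2}. It is compact and open, and it is a section by \ref{S1}.

For fixed $b$, the set $\bigcup_{a\in M}\Omega(a\mid b)$ is the union of $\Omega(a'\mid b)$ over all tuples $a'\le U$ from $\cA$. To see this, split each entry of $a'$ along the chosen decomposition. The right-hand side of \ref{S2} is therefore independent of the decomposition of $U$. Dually, the left-hand side is independent of the decomposition of $V$. So $\overline\Omega$ is well defined and extends $\Omega$. The left-hand side shows that it preserves joins in positive coordinates, and the right-hand side that it turns joins into meets in negative ones.

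The class is closed under subalgebras and products, and the left-hand side of \ref{S2} supplies addition laws. Apply Theorem~\ref{t:criterion} and Lemma~\ref{l:signed}.
\end{proof}

When all coordinates are positive, \ref{S2} is vacuous, \ref{S1} is preservation of compatibility, and $\overline\Omega$ is normal if $\Omega$ is. This special case recovers the adjunction, completion, and duality for the algebras of \cite{BKM}.

If preservation of compatibility is dropped, Theorem~\ref{t:greatest} still applies, and its completion can be found explicitly. An operator on $\cA$ extends to all compact open subsets of $F(\cA)$ by
\[
\overline\Omega(U_1,\dots,U_n)=\bigcup\{\Omega(a_1,\dots,a_n)\mid a_i\in\cA,\ a_i\subseteq U_i\}.
\]
As in the last proof, it is enough to let $a_i$ range over any finite subset of $\cA$ with union $U_i$.

\begin{theorem}\label{t:operators}
Let $T$ be the greatest completion functor on the class of all $\sigma$-algebras whose additional operations are operators. Let $U\in C\cA$.
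\begin{enumerate}[(a)]
\item If all arities are at most $1$, then $U\in T\cA$ if and only if $w(U)$ is a section for every composite $w$ of the unary maps $\overline\Omega$.
\item Otherwise, $U\in T\cA$ if and only if every two points of $U$ lie in a common member of $\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
By its finite description, $\overline\Omega$ preserves finite unions in each coordinate and commutes with each $(Fh)^{-1}$. It also gives the operation of any dense extension of $\cA$ in the class. A completion functor is thus a choice of admissible families, containing the given algebras, that are closed under the $\overline\Omega$ and preserved by the maps $(Fh)^{-1}$. Part (a) follows at once.

The family in (b) is admissible and is preserved by inverse images. To prove closure, let $U_1,\dots,U_n$ belong to it, with $n\ge1$. Suppose $x\in\Omega(a)$ and $x'\in\Omega(a')$, where $a_i,a_i'\subseteq U_i$. The pairs $(a,x)$ and $(a',x')$ have supports of size at most $n$. By normality, each support has exactly one point in each coordinate. Some $c\in\cA^n$ therefore contains both supports. Then $x\in\Omega(a\cdot c)\subseteq\Omega(c)$, and likewise $x'\in\Omega(c)$, as required.

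For maximality, suppose that $x,y\in U$ lie in no common member of $\cA$, and choose $\Omega$ of arity $n\ge2$. Add to $F(\cA)$ two discrete fibres $\{p,q\}$ and $\{r\}$. Let $\cB$ consist of the sets $a\cup E$, where $a\in\cA$ and $E\subseteq\{p,q,r\}$ is a section. Extend all operations by ignoring the new points, with one exception. When the last $n-1$ arguments of $\Omega$ all contain $r$, add $p$ to its value if the first argument contains $x$, and add $q$ if it contains $y$. These two cases never occur together. So $\cB$ is an algebra with operators that has $\cA$ as a subalgebra.

Choose $a,a'\in\cA$ below $U$ with $x\in a$ and $y\in a'$. If $U\in T\cA$, then $a$ and $a'$ have an upper bound in $T\cB$. By monotonicity, so do $\Omega(a,\{r\},\dots,\{r\})=\{p\}$ and $\Omega(a',\{r\},\dots,\{r\})=\{q\}$. These are incompatible, a contradiction.
\end{proof}

\section{Operations on partial functions}\label{s:concrete}

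The fifteen operations listed in \cite[Section~5]{BKM} are the following, for partial functions on a base set $Y$.
\begin{itemize}
\item \defn{Composition} $f\compo g$, with $f$ applied first, and the \defn{identity} $1$ on $Y$.
\item \defn{Domain} $\D(f)$, \defn{range} $\R(f)$, and \defn{fixset} $\Fix(f)$: the identity functions on the domain, the range, and the set of fixed points of $f$.
\item \defn{Antidomain} $\A(f)=1-\D(f)$ and \defn{antirange} $\AR(f)=1-\R(f)$.
\item \defn{Range restriction} $f\rrest g=f\compo\R(g)$, \defn{antirange restriction} $f-(f\rrest g)$, and \defn{antidomain restriction} $g-(f\rest g)$.
\item \defn{Override} $f\cup(g-(f\rest g))$ and \defn{update} $f[g]=(f\rest g)\cup(f-(g\rest f))$.
\item \defn{Maximal iterate} $f^\uparrow=\bigcup_{m\ge0}f^m\compo\A(f)$.
\item \defn{Opposite} $\opp(f)=\{(z,y)\mid y\text{ is the only preimage of $z$ under }f\}$.
\item \defn{Converse} $f^{-1}$. An algebra closed under it consists of injective functions.
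\end{itemize}
For a set $\sigma$ of these operations, let $\Rep(\sigma)$ be the class of algebras isomorphic to a set of partial functions closed under $-$, $\rest$, and $\sigma$. It is closed under subalgebras, and under products by taking disjoint unions of bases.

\begin{proposition}
All of these operations except maximal iterate have degree at most $2$. Maximal iterate on the partial functions on $\mathbb N$ has no finite degree.
\end{proposition}

\begin{proof}
The first ten operations and converse are signed operators of arity at most $2$. For override, update, and opposite, fix a pair $(y,z)$. It suffices to select at most two pairs from the arguments so that membership of $(y,z)$ in the value is unchanged by deleting other pairs. For override and update, select the pairs of $f$ and of $g$ that begin at $y$. For opposite, select two pairs that end at $y$, or all such pairs if there are fewer.

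For maximal iterate, split the path $0\to1\to\dots\to d+1$ into its $d+1$ pairs. The pair $(0,d+1)$ belongs to the iterate of the whole path and to that of no proper part.
\end{proof}

We next collect addition laws.

\begin{lemma}\label{l:laws}
In $\Rep(\sigma)$, an operation of $\sigma$ has $k$-fold addition laws for all $k$ in each of the following cases.
\begin{enumerate}[(a)]
\item It is neither maximal iterate nor opposite.
\item It is maximal iterate, and $\sigma$ contains composition.
\item It is opposite, and $\sigma$ contains range, antirange, range restriction, or antirange restriction.
\item It is opposite, and $\sigma$ contains composition and maximal iterate.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), signed operators expand as in \ref{S2}, while override and update expand by \eqref{e:basic}. In the other parts, let $f=f_1+\dots+f_k$, where the $f_i$ have disjoint domains. If maximal iterate is present, then $1=0^\uparrow$ and $\A(p)=1-(p\rest1)$ are terms.

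For (b), put $e=\prod_i\A(f_i)$, so that $e=\A(f)$. We claim that
\begin{equation}\label{e:iterate}
f^\uparrow=g^\uparrow\compo e,\qquad\text{where } g=(1-e)\compo f_1^\uparrow\compo\dots\compo f_k^\uparrow.
\end{equation}
Each step of $g$ is a sequence of steps of $f$, which gives the inclusion from right to left. For the other inclusion, suppose that the $f$-orbit of $y$ halts at $z$ after $m$ steps, and use induction on $m$. If $m=0$, then $y\notin\dom g$ and $(y,y)\in g^\uparrow\compo e$. Let $m>0$. Each $f_i^\uparrow$ is defined at every point of this halting orbit, so $g(y)$ is defined. The factor whose $f_i$ is defined at $y$ takes at least one step, the earlier factors having fixed $y$. Hence $g(y)$ is strictly further along the orbit, and induction gives $g^\uparrow(y)=g^\uparrow(g(y))=z$.

For opposite, put $u(p,q)=\R(p)\rest\opp(q)$. Since the domains are disjoint,
\[
\opp(f)=\bigcup_i\Bigl(\opp(f_i)-\bigcup_{j\ne i}u(f_j,f_i)\Bigr).
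\]
It therefore suffices to express $u(p,q)$ by a term when $p,q$ are orthogonal. For (c), use the definition of $u$ or one of the equations
\[
u(p,q)=\opp(q)-(\AR(p)\rest\opp(q))=\opp(q\rrest p).
\]
Range restriction is obtained from antirange restriction by a difference.

For (d), let $c=p\compo\opp(q)$. Its domain lies in $\dom p$ and its range lies in $\dom q$, so the two are disjoint. Hence $c^\uparrow=c\cup\A(c)$. Under this function, points of $\dom c$ have no preimage, points of $\ran c$ have at least two, and every other point is its own only preimage. Thus $\opp(c^\uparrow)$ is the identity outside $\dom c\cup\ran c$. If $(z,y)\in\opp(q)$, then $y\notin\dom c$, and $y\in\ran c$ if and only if $z\in\ran p$. Therefore
\[
u(p,q)=\opp(q)-\bigl(\opp(q)\compo\opp(c^\uparrow)\bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:concrete}
The adjunction $F\dashv G$ extends to $\Rep(\sigma)$ if $\sigma$ contains override, or contains update together with one of identity, antidomain, antirange, and maximal iterate. For every other $\sigma$, it extends if and only if all of the following hold.
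\begin{enumerate}[(i)]
\item If $\sigma$ contains converse, then it contains maximal iterate.
\item If $\sigma$ contains maximal iterate, then it contains composition or converse.
\item If $\sigma$ contains opposite, then it contains range, antirange, range restriction, antirange restriction, or maximal iterate.
\end{enumerate}
\end{theorem}

\begin{proof}
In the cases of the first sentence, every algebra is already complete. Indeed, compatible $f,g$ are bounded by their override and by $(1[f])[g]$, and $1=\A(0)=\AR(0)=0^\uparrow$. The identity functor is then total. We exclude these cases from now on, and use Theorem~\ref{t:criterion}.

\smallskip\noindent\underline{Sufficiency}: If converse is absent, each algebra embeds in the complete algebra of all partial functions on its base. Conditions (ii) and (iii) and Lemma~\ref{l:laws} supply all the addition laws.

If converse is present, then so is maximal iterate. Let $f$ belong to a concrete algebra $\cA$ of the class. If $(y,z)\in f$ and $z\notin\dom f$, then $f^\uparrow$ contains both $(y,z)$ and $(z,z)$, contrary to injectivity. So $\ran f\subseteq\dom f$. Applying this also to $f^{-1}$ shows that $f$ is a permutation of its domain. For such functions, $f^\uparrow=\A(f)$ and $\opp(f)=f^{-1}$, so all operations expand as in Lemma~\ref{l:laws}(a). Orthogonal sums of members of $\cA$ are again permutations of their domains. The expansions therefore show that these sums form a complete member of $\Rep(\sigma)$ containing $\cA$.

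\smallskip\noindent\underline{Necessity of (i)}: Suppose (i) fails, and take the base $\{0,1\}$. If update is absent, the injective partial functions form a member of $\Rep(\sigma)$. If update is present, then identity, antidomain, and antirange are absent, and the functions with at most one pair form a member. In both algebras, $\{(0,0)\}$ and $\{(1,0)\}$ are compatible but have incompatible converses. Since converse preserves the order, they have no upper bound in any extension in $\Rep(\sigma)$.

\smallskip\noindent\underline{Necessity of (ii)}: Suppose (ii) fails. Then composition, converse, override, and update are all absent. Let $\cA$ consist of the partial functions on $\{0,1,2\}$ that have at most one pair off the diagonal and contain neither $(0,2)$ nor $(2,0)$. It is closed under subsets and opposite, and contains $1$. For $f\in\cA$, any off-diagonal pair of $f^\uparrow$ belongs to $f$. So $\cA$ is closed under $\sigma$. It contains the orthogonal functions $\{(0,1)\}$ and $\{(1,2)\}$, but the iterate of their union contains $(0,2)$. No two-fold addition law can therefore hold in the algebra of all partial functions on this base.

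\smallskip\noindent\underline{Necessity of (iii)}: Suppose (iii) fails. We may assume (i), so converse is absent. On a four-element base $\{p,q,u,v\}$, put
\[
a=\{(p,u),(q,u)\},\qquad b=\{(u,u),(v,v)\},\qquad e=\{(p,p),(q,q)\}.
\]
Both $\{0,a,b,e\}$ and $\{0,a,b,e,1\}$ are closed under $-$, $\rest$, composition, domain, fixset, antidomain restriction, and opposite. The first is also closed under update, and the second under identity and antidomain. Hence one of them is closed under $\sigma$. The functions $a,b$ are orthogonal, but $\opp(a\cup b)=\{(v,v)\}$ is not a union of members of either algebra. Again there is no addition law.
\end{proof}

In particular, the adjunction, completion, and duality hold for the signature of all twelve operations other than converse, override, and update. Completion is not vacuous there. On $\{0,1,2\}$, the function $s=\{(0,1),(1,0)\}$ generates the algebra $\{0,s,\D(s),\A(s),1\}$, in which $s$ and $\A(s)$ have no join.

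For converse, the greatest completion recovers the two-sided compatibility used for inverse semigroups \cite{Lawson}.

\begin{proposition}
Suppose that $\sigma$ contains converse but none of override, update, and maximal iterate. Then $\Rep(\sigma)$ has a greatest completion functor. It adjoins the join of a finite set exactly when both that set and the set of its converses are pairwise compatible. Theorem~\ref{t:greatest}(b) therefore gives an adjunction with this monad, and a duality for the algebras having these joins.
\end{proposition}

\begin{proof}
Represent $\cA$, and let $T\cA$ consist of the injective functions that are finite unions of its members. All operations of $\sigma$ preserve injectivity. Opposite agrees with converse on injective functions, so all of them expand as in Lemma~\ref{l:laws}(a). Hence $T\cA\in\Rep(\sigma)$.

A finite union is an injective function exactly when the stated compatibilities hold. These are equations, so $Ch$ maps $T\cA$ into $T\cB$ for every homomorphism $h\colon\cA\to\cB$. The same expansions show that this map is a homomorphism. Thus $T$ is a completion functor.

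In any member of $\Rep(\sigma)$, a bounded set has a bounded set of converses, and so satisfies the stated compatibilities. Every dense extension of $\cA$ in the class is therefore contained in $T\cA$, and the expansions show that it is a subalgebra.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCV} A. Bauer and K. Cvetko-Vah, \emph{Stone duality for skew Boolean algebras with intersections}, Houston J. Math. \textbf{39} (2013), 73--109.

\bibitem{BBG} G. Bezhanishvili, N. Bezhanishvili, and J. de Groot, \emph{A coalgebraic approach to dualities for neighborhood frames}, arXiv:2106.01628, 2021.

\bibitem{BJK} T. Bice, M. Jones, and G. Kudryavtseva, \emph{Steinberg algebras of ample semicategories and their Boolean-Cartan restriction semigroups}, arXiv:2606.30198, 2026.

\bibitem{BKM} C. Borlido, G. Kudryavtseva, and B. McLean, \emph{Difference--restriction algebras with operators}, arXiv:2508.03432, 2025.

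\bibitem{BM1} C. Borlido and B. McLean, \emph{Difference--restriction algebras of partial functions: axiomatisations and representations}, Algebra Universalis \textbf{83} (2022), no.~3.

\bibitem{BM2} C. Borlido and B. McLean, \emph{Difference--restriction algebras of partial functions with operators: discrete duality and completion}, J. Algebra \textbf{604} (2022), 760--789.

\bibitem{CC} S. A. Celani and L. M. Cabrer, \emph{Topological duality for Tarski algebras}, Algebra Universalis \textbf{58} (2008), 73--94.

\bibitem{Conway} J. H. Conway, \emph{Regular algebra and finite machines}, Chapman and Hall, London, 1971.

\bibitem{Dosen} K. Do\v sen, \emph{Duality between modal algebras and neighbourhood frames}, Studia Logica \textbf{48} (1989), 219--234.

\bibitem{GH} M. Gehrke and J. Harding, \emph{Bounded lattice expansions}, J. Algebra \textbf{238} (2001), 345--371.

\bibitem{Henkin} L. Henkin, \emph{Extending Boolean operations}, Pacific J. Math. \textbf{32} (1970), 723--752.

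\bibitem{JT} B. J\'onsson and A. Tarski, \emph{Boolean algebras with operators. Part I}, Amer. J. Math. \textbf{73} (1951), 891--939.

\bibitem{Lawson} M. V. Lawson, \emph{A noncommutative generalization of Stone duality}, J. Aust. Math. Soc. \textbf{88} (2010), 385--404.

\bibitem{McLean} B. McLean, \emph{A categorical duality for algebras of partial functions}, J. Pure Appl. Algebra \textbf{225} (2021), 106755.

\bibitem{SAC} A. Sankaran, B. Adsul, and S. Chakraborty, \emph{Generalizations of the \L o\'s--Tarski preservation theorem}, arXiv:1302.4350, 2013.

\end{thebibliography}
\end{document}
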